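# Online Stratified Sampling against the Best Partition: A Sharp Oracle Inequality for the True Risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Monte Carlo integration of a noisy function from $n$ sequential evaluations, when neither a good stratification nor a good allocation is known. We construct an unbiased, anytime algorithm that competes with all decision-tree partitions at once. If each cell can be cut in at most $D$ ways, its mean squared error exceeds the variance of the optimal oracle allocation on any tree with $K$ leaves by $O((K\log 2D)^{1/3}n^{-4/3}+K\log(2D)\,n^{-2})$. The oracle variance has coefficient one, and there is no factor $\log n$. The bound improves when the tree is refined only locally or the oracle variance is small. We prove matching lower bounds over all sampling rules and all estimators. This determines the minimax regret of stratified sampling for the true risk. The same algorithm is minimax optimal for noisy Hölder functions of unknown exponent, for noiseless Hölder functions of exponent below half the dimension, and for classes of discontinuous functions.

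**Keywords:** stratified sampling, adaptive Monte Carlo, oracle inequalities, minimax regret, defensive forecasting.

## 1. Introduction

We want to compute $\mu=\int f\,d\nu$, where $\nu$ is a known probability measure. The function is accessible through $n$ sequential queries, and a query at $x_t$ returns
$$Y_t=f(x_t)+s(x_t)\epsilon_t .$$
The noise $\epsilon_t$ is centred, has unit variance, and has a law that may depend on $x_t$. Both $f$ and $s$ are unknown.

Stratified sampling requires two choices: a partition of the domain, and the number of samples given to each stratum. An oracle would make both by looking at $f$ and $s$. We ask how much accuracy is lost when both must be learned from the $n$ samples that also produce the estimate.

For a fixed partition in $K$ strata, Étoré and Jourdain (2010) reach the oracle variance asymptotically. Carpentier and Munos (2011, 2012a) analyse the algorithm MC-UCB in finite time, and obtain the rate $K^{1/3}n^{-4/3}$ up to logarithms, with a lower bound. That rate concerns the *pseudo-risk*, the variance the estimate would have if its sample sizes had been fixed beforehand. Adaptive sample sizes bias the stratum means, so the pseudo-risk is not the mean squared error. For the mean squared error, the distribution-free regret bound of Carpentier, Munos and Antos (2015) is $\mathrm{poly}(K)\,\tilde O(n^{-7/6})$. Borsos, Krause and Levy (2018) obtain the analogue of the rate $K^{1/3}n^{-4/3}$, up to logarithms, for importance sampling on a fixed finite set. Their benchmark involves second moments rather than variances within strata.

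Less is known about choosing the partition. Étoré et al. (2011) adapt the directions of the strata, from an asymptotic viewpoint. Carpentier and Munos (2012a) tune a regular grid from a known Hölder exponent. They ask how to handle an unknown exponent, noiseless functions and local refinement. They later treated noiseless differentiable functions with a separate algorithm (2012b). The work closest to ours is Carpentier and Munos (2013), which selects a partition within one prescribed hierarchy of bisections. Its guarantee is on the pseudo-risk and carries logarithmic factors. Chopin, Wang and Gerber (2025) learn a decision tree from a pilot sample, and prove rates for structured noiseless integrands.

**Contributions:**

- We prove an oracle inequality with leading constant one for the true risk, simultaneously over all tree partitions (Theorem 1). This is the main result. It needs no smoothness, and the directions of the cuts are learned.
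- We show that its remainder is optimal in the budget, the measures of the strata, the oracle variance and the number of available cuts (Theorem 2). For strata of measures $w_A$, the minimax regret has exact order $n^{-4/3}\sum_A w_A^{2/3}$. Carpentier and Munos (2012a) conjectured a lower bound of this form for the pseudo-regret.
- We deduce that one algorithm addresses their three questions. It adapts to the Hölder exponent at no cost in the rate (Theorem 3). It attains the optimal noiseless rate when $2\alpha<d$ (Corollary 1). It refines locally at the optimal rate for discontinuous integrands (Theorem 4).

The algorithm never selects a partition. It samples in proportion to a forecast of the local standard deviation, chosen so that a family of bettors cannot profit from its errors. This principle is the defensive forecasting of Vovk, Takemura and Shafer (2005). It is related to the multicalibration of moments (Gupta et al., 2022) and to the use of calibration for loss minimization (Gopalan et al., 2022). We also borrow the tree prior of Willems et al. (1995), the product update of Cesa-Bianchi et al. (2007), mixing over learning rates (Koolen and van Erven, 2015), and the joint convexity of the variance in the sampling density and the control variate (He and Owen, 2014). The new step is to attach bettors to each scale of the sampling density, and to examine the competing tree at each scale only down to cells of a matching size.

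Section 2 gives the setting, and Section 3 defines the price of a partition. Section 4 presents the algorithm and the main bounds, and Section 5 their consequences. The appendices contain the full proofs.

## 2. Setting

Let $(\mathcal X,\nu)$ be a probability space. An *environment* specifies the law of the answer $Y$ to a query at each $x$. This law has mean $f(x)$ and finite variance $s(x)^2$. Given the query, the answer is independent of the past.

**Assumption 1.** For all $x$, we have $0\le f(x)\le1$ and $\mathbb E[(Y-f(x))^4\mid x]\le s(x)^2$.

The assumption implies $s\le1$. It holds whenever $Y\in[0,1]$. It also holds after an affine rescaling when $f$, $s$ and $\mathbb E\epsilon^4$ have known bounds. It therefore covers the sub-Gaussian setting of Carpentier and Munos (2012a).

An *algorithm* makes at most $n$ adaptive, possibly randomized, queries and returns any estimate $\hat\mu_n$. Its risk is $\mathrm{MSE}_n=\mathbb E(\hat\mu_n-\mu)^2$. Only queries count towards the budget.

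For a measurable set $A$, let $w_A=\nu(A)$. Let $\mu_A$ and $\sigma_A^2$ be the mean and variance of $Y$ when $x$ is drawn from $\nu(\cdot\mid A)$, with both set to zero if $w_A=0$. For a finite partition $\mathcal N$, put
$$\Sigma_{\mathcal N}=\sum_{A\in\mathcal N}w_A\sigma_A\le\sqrt2,\qquad W_{\mathcal N}=\sum_{A\in\mathcal N}w_A^{2/3}.$$
The optimal oracle allocation on $\mathcal N$ samples $A$ in proportion to $w_A\sigma_A$. Ignoring rounding, which favours the oracle, its variance is $\Sigma_{\mathcal N}^2/n$.

A *splitting rule* lists, for each cell, at most $D\ge1$ ways to cut it into two measurable pieces. A *tree* is obtained from the root $\mathcal X$ by finitely many such cuts. Its leaves form a partition, and we write $K_T$ for their number and $\Sigma_T$ for the corresponding $\Sigma_{\mathcal N}$. A prescribed hierarchy has $D=1$. On a cube, the *midpoint rule* allows any box to be bisected along any coordinate, so $D$ is the dimension.

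Throughout, $\ell=\log(32D)$. The letters $c,C,n_0$ denote positive numerical constants, unless a dependence is indicated.

## 3. The price of a partition: the term $\Gamma_T$

**Definition 1.** The price of a tree $T$ is
$$\Gamma_T=\ell^{1/3}\min\Big(K_T^{1/3},\ 1+\sum_{A\text{ internal node of }T}w_A^{2/3}\Big).$$

The second expression can be far smaller than the first. For instance, it stays bounded under repeated bisection around one point. It compares with $W_{\mathcal N}$, which lies between $1$ and $|\mathcal N|^{1/3}$, as follows.

**Proposition 1.** If every cut of $T$ halves the measure and $\mathcal N$ is its set of leaves, then $\Gamma_T\le4\ell^{1/3}W_{\mathcal N}$. Moreover, every finite partition $\mathcal N$ is the set of leaves of a tree, for a splitting rule with $D=1$, such that $\Gamma_T\le11\ell^{1/3}W_{\mathcal N}$.

*Proof.* Halving a leaf of measure $w$ increases $W_{\mathcal N}$ by $(2^{1/3}-1)w^{2/3}\ge w^{2/3}/4$. This gives the first claim.

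For the second, use Huffman's construction: repeatedly merge the two lightest sets, of measures $x\le y$. No merge increases the sum of the $2/3$ powers of the measures. A merge with $x\ge y/2$ decreases it by at least $(x+y)^{2/3}/5$. The nodes created by such merges therefore contribute at most $5W_{\mathcal N}$.

In each merge, $x$ is at least the $y$ of the previous merge. So $y$ at least doubles between successive merges with $x<y/2$, and these contribute at most $2^{2/3}/(1-2^{-2/3})\le5$. Finally, $6+5W_{\mathcal N}\le 11W_{\mathcal N}$. ∎

## 4. Algorithm MC-Bet and a matching lower bound

### 4.1 Algorithm MC-Bet

At round $t$, the algorithm chooses a density $q_t$ with $\int q_t\,d\nu\le1$, a control variate $g_t:\mathcal X\to[0,1]$, and a multiplier $\lambda_t$. One can read $g_t(x)$ as a forecast of $Y$, and $\lambda_tq_t(x)^2$ as a forecast of the squared residual.

The user may supply a predictor $\hat f_t:\mathcal X\to[0,1]$ computed from past samples. It is needed only for Theorem 1(b). Otherwise one can take $\hat f_t=0$.

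Time is divided into epochs. Each epoch has a floor $\gamma\le1$ and levels $\gamma_j=2^j\gamma$, $j\ge0$. Let $\chi_j$ be the continuous function on $[\gamma,\infty)$ that is affine between consecutive levels, equals $1$ at $\gamma_j$, and vanishes at the other levels. Then $\sum_j\chi_j=1$, and $\chi_j$ vanishes outside $[\gamma_j/2,2\gamma_j]$.

A *bettor* $b$ consists of two integers $0\le k\le j$ and a tree with a label on each leaf. The labels are *off*, *up* and, if $j\ge1$, the six pairs
$$(m,p)\in\{0,1,\hat f\}\times\{0,4\gamma_j\}.$$
The symbol $\hat f$ stands for $\hat f_t(x)$. A bettor whose tree has $K$ leaves starts each epoch with capital $\pi_b=4^{-j-1}(32D)^{-K}$.

Suppose the algorithm uses the values $(q,g,\lambda)$ at $x$ and observes $Y$. Put $r=Y-g$. The *payoff* $\psi_b$ is determined by the label of the leaf containing $x$:
$$\psi_{\rm up}=r^2-\lambda q^2,\qquad \psi_{(m,p)}=\Big(\frac pq-1\Big)(r^2-\lambda q^2)+2(m-g)r. \tag{1}$$
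Let $\kappa_b(x,q)$ be the coefficient of $r^2-\lambda q^2$ in (1). The *stake* is
$$\eta_b(x,q)=10^{-4}\,3^{-k}\chi_j(q)\,(\gamma_j/q)^2 .$$
On leaves labelled *off*, we set $\psi_b=\kappa_b=\eta_b=0$.

> **Algorithm MC-Bet**
>
> **Initialize:** $\gamma=1$, and capitals $c_b=\pi_b$.
>
> **For** $t=1,2,\dots$
>
> 1. Let $B_t(x,q)=\sum_b c_b\,\eta_b(x,q)\kappa_b(x,q)$. Let $q_t^0(x)$ be its smallest zero in $q\ge\gamma$, or $+\infty$ if there is none.
> 2. Let $Q_t$ be the largest $Q\in[1,t]$ with $\int\min(q_t^0,Q)\,d\nu\le1$. Set $q_t=\min(q_t^0,Q_t)$ and $\lambda_t=2/Q_t^2$.
> 3. Let $g_t(x)$ be the average of $m$ over the bettors whose label at $x$ is a pair, with weights $c_b\eta_b(x,q_t(x))$. Set $g_t(x)=0$ if all weights vanish.
> 4. With probability $1-\int q_t\,d\nu$, make no query and set $Z_t=\int g_t\,d\nu$. Otherwise, draw $x_t$ with density proportional to $q_t$, observe $Y_t$, and set
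> $$r_t=Y_t-g_t(x_t),\qquad Z_t=\int g_t\,d\nu+\frac{r_t}{q_t(x_t)}.$$
> 5. If a query was made, multiply each $c_b$ by $\max(1+z_b,\tfrac12)$, where
> $$z_b=\eta_b\Big(\psi_b-\tfrac14\,3^{-k}(r_t^2+\lambda_tq_t^2)\Big)\quad\text{is evaluated at }x_t .$$
> 6. If the sum of the $\lambda_t$ over the current epoch has reached $\ell\gamma^{-3}$, start a new epoch: halve $\gamma$ and reset $c_b=\pi_b$.
>
> **Output** at any time $n$: $\hat\mu_n=\frac1n\sum_{t\le n}Z_t$.

Appendix A.1 checks that these steps are well defined.

### 4.2 Upper bound on the risk

**Theorem 1.** Under Assumption 1, MC-Bet is unbiased, and the following bounds hold for every $n\ge1$.

(a) With the infimum taken over all trees,
$$\mathrm{MSE}_n\le\inf_T\left\{\frac{\Sigma_T^2}{n}+C\,\frac{\Gamma_T\,\Sigma_T^{4/3}}{n^{4/3}}+C\,\frac{\Gamma_T^3}{n^2}\right\}. \tag{2}$$

(b) With the sum taken over the rounds $t\le n$ in which a query is made,
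$$\mathrm{MSE}_n\le\frac1{n^2}\Big(32\,\mathbb E\sum_t\big(Y_t-\hat f_t(x_t)\big)^2+C\ell\Big).$$

*Sketch of proof (the full proof is in Appendix A).* The choice of $(q_t,g_t,\lambda_t)$ makes the total capital a supermartingale, so no bettor has a large expected payoff. By convexity, the payoffs (1) dominate the regret against any piecewise constant density and control variate.

Where $q_t$ is near $\gamma_j$, we prune the competing tree at cells of measure $8^{-j}$. On the larger leaves we compare with the oracle. On the remaining cells we show that the variance is comparable to the sampling cost. These contributions sum geometrically. The regret is then of order $\Gamma_T(\ell+\mathbb E\sum_t\lambda_t)^{2/3}$. A second comparison, with half the oracle density, gives $\mathbb E\sum_t\lambda_t\le C(n\Sigma_T^2+\Gamma_T^3)$. ∎

### 4.3 Lower bound

**Theorem 2.** (a) Let $\mathcal N$ be a finite partition with $\max_Aw_A\le1/2$, and let $0<\sigma\le1/4$. Suppose that $n\ge n_0$, $n\min_Aw_A\ge2\sigma$ and $n\sigma^2\ge128W_{\mathcal N}^3$. Then
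$$c\,\frac{W_{\mathcal N}\,\sigma^{4/3}}{n^{4/3}}\le\inf\sup\Big(\mathrm{MSE}_n-\frac{\Sigma_{\mathcal N}^2}{n}\Big)\le C\,\frac{W_{\mathcal N}\,\sigma^{4/3}}{n^{4/3}} .$$
The infimum is over all algorithms. The supremum is over all environments satisfying Assumption 1 with $\Sigma_{\mathcal N}\le\sigma$.

(b) For all $K\ge1$ and $D\ge2$, there is a splitting rule on $[0,1]$, with at most $D$ cuts per cell, that has the following property. If $n\ge\max(n_0,CK\log D)$, then for every algorithm there is an environment in which
$$\mathrm{MSE}_n\ge\min_{T:\,K_T\le2K+1}\frac{\Sigma_T^2}n+c\,\frac{(K\log D)^{1/3}}{n^{4/3}} .$$

Both lower bounds hold with observations in $[0,1]$.

*Sketch of proof (the full proof is in Appendix B).* As in Carpentier and Munos (2012a), part of the domain is noisy, and the other strata may contain rare events. Since the estimator is now arbitrary, we bound posterior variances. The noisy part fixes the marginal value of a query. At that value, searching for a rare event and ignoring it both cost more than the oracle pays. ∎

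The upper bound in (a) is Theorem 1 for the tree of Proposition 1. With $\hat f_t=0$, the functions $q_t$ and $g_t$ are then constant on strata. So (a) also holds in the bandit model, where the learner chooses only a stratum.

## 5. Best trade-off between $\Sigma_T$ and $\Gamma_T$

In this section $\mathcal X$ is a unit cube with Lebesgue measure. We run MC-Bet with the midpoint rule. The predictor $\hat f_t(x)$ is the answer at the nearest earlier query, clipped to $[0,1]$, and is $0$ before the first query. All the results below concern this one algorithm, and are proved in Appendix C.

### 5.1 Noisy functions with unknown smoothness and directions

Let $\mathcal X=[0,1]^{d^*}$. For a set $I$ of coordinates, let $f_I$ and $s_I$ be the mean and standard deviation of $Y$ given $x_I$, when the other coordinates are uniform. A function $g$ is $(M,\alpha)$-Hölder, with $0<\alpha\le1$, if $|g(x)-g(y)|\le M\|x-y\|_2^\alpha$.

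**Theorem 3.** Let Assumption 1 hold and let $n\ge\ell$. For every set $I$ of $d$ coordinates such that $f_I$ and $s_I$ are $(M,\alpha)$-Hölder,
$$\mathrm{MSE}_n\le\frac1n\Big(\int s_I\Big)^2+\frac{C(1+M\sqrt d)}{n}\Big(\frac{\log(32d^*)}n\Big)^{\frac{\alpha}{d+3\alpha}} .$$
Conversely, fix $d=d^*$, $M>0$ and $\alpha$. For $n$ large enough and every algorithm, there is an environment with $Y\in[0,1]$ and $(M,\alpha)$-Hölder $f$ and $s$ such that
$$\mathrm{MSE}_n\ge\frac1n\Big(\int s\Big)^2+c_{d,M,\alpha}\,n^{-\frac{d+4\alpha}{d+3\alpha}} .$$

Carpentier and Munos (2012a) obtained this exponent for the pseudo-risk, with $\alpha$ and $I$ known.

### 5.2 Noiseless functions

**Corollary 1.** If $s=0$ and $f:[0,1]^d\to[0,1]$ is $(M,\alpha)$-Hölder with $2\alpha<d$, then $\mathrm{MSE}_n\le C_{d,M,\alpha}\,n^{-1-2\alpha/d}$.

This is the classical optimal rate for randomized integration on this class (Bakhvalov, 1959). Nearest-neighbour control variates are known to reach it (Leluc et al., 2023). MC-Bet reaches it without being told that the noise is absent, and while satisfying (2).

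We now turn to discontinuous functions. Consider the hierarchy that bisects the coordinates of $[0,1]^d$ in cyclic order. A cell $A$ is *mixed* for a set $\Omega$ if $0<\nu(A\cap\Omega)<\nu(A)$. For $0<\rho<1$ and $M\ge3$, let $\mathcal B(\rho,M)$ be the class of noiseless integrands $\mathbf 1_\Omega$ with at most $M2^{\rho h}$ mixed cells at each depth $h$.

**Theorem 4.** For $n\ge2$, and up to constants depending on $(d,\rho,M)$, the minimax risk on $\mathcal B(\rho,M)$ is
$$\begin{cases}n^{-2}&\text{if }\rho<2/3,\\ n^{-2}\log^3n&\text{if }\rho=2/3,\\ n^{1-2/\rho}&\text{if }\rho>2/3.\end{cases}$$
MC-Bet attains it in all three cases.

Sets with Lipschitz boundary have $\rho=1-1/d$. For $d\ge4$, their volume is therefore estimated with risk $O(n^{-1-2/(d-1)})$. One sample per cell of a regular grid gives $O(n^{-1-1/d})$.

### 5.3 Discussion

**Strata with arbitrary directions.** Suppose that cells may be cut by any set in a class of VC dimension $V\ge1$, such as half-spaces. Given $n\ge2$, run MC-Bet on an $n^{-3}$-net of the class for the distance $\nu(\cdot\triangle\cdot)$. There is such a net with $\ell\le CV\log n$ (Haussler, 1995).

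Rounding the cuts of a tree with $K\le n$ leaves changes each leaf $A$ by a set of measure $\delta_A$, where $\sum_A\delta_A\le2n^{-2}$. The new value of $(w_A\sigma_A)^2$ is at most $(w_A+\delta_A)(w_A\sigma_A^2+2\delta_A)$. By Cauchy–Schwarz, $\Sigma_T$ grows by at most $C/n$. Thus (2) holds for all these trees, with price $(KV\log n)^{1/3}$.

**Computation.** The theorems concern the number of queries. The constants are large, and we make no claim about practical speed. The capital of a bettor is a product over its leaves, so the sums over trees obey the usual context-tree recursion. The number of cells involved nevertheless grows quickly with the dimension.

**Scope of the lower bounds.** The hard environments of Theorems 2 and 3 contain rare events, so their kurtosis grows with $n$. They establish optimality for bounded observations and under Assumption 1. They do not apply to narrower classes, such as Gaussian noise or variances bounded away from zero. Faster problem-dependent bounds are given by Carpentier, Munos and Antos (2015).

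## 6. Conclusion

The partition and the allocation can be learned together, without bias, and with a guarantee on the true mean squared error. Within a hierarchy of bisections, the worst-case cost has the same order as when the partition is given. A choice among $D$ cuts per cell multiplies this cost by a factor of order $(\log D)^{1/3}$, which cannot be improved in general.

Three questions remain:

- Can an algorithm with nearly linear running time satisfy (2)?
- Can Corollary 1 be extended to $2\alpha\ge d$ while keeping (2)?
- Can the faster problem-dependent rates be obtained by the same algorithm?

## Appendix A. Proof of Theorem 1

### A.1 Preliminaries

Generate a labelled tree at random as follows. Each node becomes a leaf with probability $1/2$, and then takes each of the eight labels with probability $1/8$. It takes each allowed cut with probability $1/(2D)$, and any remaining probability is discarded. A given labelled tree with $K$ leaves has probability $16^{-K}(2D)^{1-K}\ge(32D)^{-K}$. Consequently,
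$$\sum_b\pi_b\le\sum_{j\ge0}(j+1)4^{-j-1}\le1,\qquad \log(1/\pi_b)\le2\ell(K+j).$$

Whenever $\eta_b>0$, we have $q\ge\gamma_j/2$. Hence
$$\eta_b\le4\cdot10^{-4}\,3^{-k},\qquad|\kappa_b|\le7. \tag{3}$$
For a given observation, the update factors are thus bounded uniformly in $b$, and the total capital stays finite. The series defining $B_t$ converges uniformly, so $B_t$ is continuous in $q$ and $q_t^0$ is measurable.

At $q=\gamma$, only bettors with $j=0$ have a stake, and they use the label *up*. Therefore $B_t(x,\gamma)>0$, and $B_t(x,q)>0$ for $\gamma\le q<q_t^0(x)$.

The value $Q=1$ is always feasible in step 2. By continuity, either $\int q_t\,d\nu=1$ or $Q_t=t$. It follows that
$$\gamma\le q_t\le t,\qquad\lambda_t\le2,\qquad\lambda_t\Big(1-\int q_t\,d\nu\Big)\le\frac2{t^2}. \tag{4}$$

Define
$$v_t=s^2+(f-g_t)^2\le2,\qquad u_t=\lambda_tq_t^2\le2.$$
Given the past, $Z_t$ has mean $\mu$ and variance at most $\int v_t/q_t\,d\nu$. So $\hat\mu_n$ is unbiased, and by orthogonality of martingale increments,
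$$n^2\,\mathrm{MSE}_n\le\mathcal V:=\mathbb E\sum_{t\le n}\int\frac{v_t}{q_t}\,d\nu. \tag{5}$$

### A.2 The main tool: a bound on expected payoffs

In Sections A.2 and A.3 we fix an epoch that starts by time $n$. Expectations are conditional on the history at its start, and sums over $t$ run over its rounds up to time $n$. Whether round $t$ belongs to the epoch is known before that round.

Put $H=\ell\gamma^{-3}$, so that $\sum_t\lambda_t\le H+2\le2H$. For a level $j$, a set $G$ and functions $F_t$, write
$$\langle F\rangle_{j,G}=\mathbb E\sum_t\int_G\chi_j(q_t)\,\frac{F_t}{q_t}\,d\nu .$$
Let $\bar\psi$ denote the payoff (1), averaged over $Y$ given $x$ and the past.

**Lemma 1.** Let $b$ be a bettor with parameters $(j,k)$ and $K$ leaves. Let $G$ be the union of its leaves not labelled *off*. Then
$$\langle\bar\psi_b\rangle_{j,G}\le\tfrac12\,3^{-k}\langle v+u\rangle_{j,G}+C\,3^k\,\frac{\ell(K+j)}{\gamma_j^2}.$$

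*Proof.* **Step 1. Moments.** Condition on the past and on a query at $x$, and drop the indices. Assumption 1 gives
$$\mathbb Er^4\le8\big(s^2+(f-g)^4\big)\le8v.$$
Since $u\le2$, we get $\|r^2-u\|_2\le\sqrt{8(v+u)}$ and $\|r^2+u\|_2\le4\sqrt{v+u}$. If $\eta>0$, then (3) gives
$$\|\psi\|_2\le(7\sqrt8+2)\sqrt{v+u}\le22\sqrt{v+u}.$$
Therefore
$$\mathbb Ez^2\le23^2\eta^2(v+u)\le\tfrac14\,3^{-k}\eta(v+u),\qquad\mathbb Ez=\eta\bar\psi-\tfrac14\,3^{-k}\eta(v+u).$$
For all real $z$, the function $h(z)=\max(1+z,1/2)$ satisfies $h(z)\le1+z+z^2/2$ and $\log h(z)\ge z-z^2$. Hence
$$\mathbb Eh(z)\le1+\eta\bar\psi,\qquad\mathbb E\log h(z)\ge\eta\Big(\bar\psi-\tfrac12\,3^{-k}(v+u)\Big). \tag{6}$$

**Step 2. The total capital.** The choice of $g_t$ cancels the terms $2(m-g)r$ in the sum over bettors. Thus
$$\sum_bc_b\eta_b\bar\psi_b=B_t(x,q_t(x))\,\big(v_t(x)-u_t(x)\big).$$
If $q_t(x)=q_t^0(x)$, the first factor is zero. Otherwise the first factor is positive and $q_t(x)=Q_t$, so that $u_t(x)=2\ge v_t(x)$. In both cases the product is nonpositive. By (6), the total capital is a supermartingale, and it starts from at most $1$.

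**Step 3. One bettor.** Let $c_b$ be the capital after the last round considered, before any reset. Step 2 and Jensen's inequality give $\mathbb E\log(c_b/\pi_b)\le\log(1/\pi_b)$. Integrate the second inequality of (6) against $q_t\,d\nu$ and sum over $t$. This yields
$$10^{-4}\,3^{-k}\gamma_j^2\,\Big\langle\bar\psi_b-\tfrac12\,3^{-k}(v+u)\Big\rangle_{j,G}\le2\ell(K+j).\qquad∎$$

### A.3 The regret of one epoch

Fix a tree $T$. A *comparator* assigns to each leaf a number $p>0$, together with either a number $m\in[0,1]$ or the predictor $m=\hat f_t$. We view $p$ and $m$ as functions on $\mathcal X$. Put $v_t^*=s^2+(f-m)^2$ and
$$\Delta_t=\frac{v_t}{q_t}+\lambda_t(q_t-p)-\frac{v_t^*}{p}\,\mathbf 1\{q_t\ge p/8\}.$$

**Proposition 2.** For every comparator, $\mathbb E\sum_t\int\Delta_t\,d\nu\le C\,\Gamma_TH^{2/3}$.

*Proof.* Put $R_j(G)=\langle q\Delta\rangle_{j,G}$. Since $\sum_j\chi_j=1$, the quantity to bound is $\sum_jR_j(\mathcal X)$. By (4), only finitely many terms are nonzero. Let $U=\ell\gamma^{-2}=\ell^{1/3}H^{2/3}$.

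**Step 1. A bound valid on any region.** Let $G$ be a union of leaves of an arbitrary tree $T'$ with $K$ leaves. Since $q_t\le2\gamma_j$ on the support of $\chi_j$,
$$\langle u\rangle_{j,G}\le4H\gamma_j\,\nu(G)=4U2^j\nu(G).$$
Apply Lemma 1 to $T'$ with $k=0$, using the label *up* on $G$ and *off* elsewhere. As $\bar\psi_{\rm up}=v-u$, rearranging gives
$$\langle v\rangle_{j,G}\le3\langle u\rangle_{j,G}+CU4^{-j}(K+j).$$
We always have $q_t\Delta_t\le v_t+u_t$. Hence
$$R_j(G)\le\langle v+u\rangle_{j,G}\le CU\big[2^j\nu(G)+4^{-j}(K+j)\big]. \tag{7}$$

**Step 2. A better bound on leaves of $T$.** Suppose in addition that $j\ge1$, and that the leaves of $T'$ forming $G$ are also leaves of $T$. We claim that for $0\le k\le j$,
$$R_j(G)\le CU\big[3^{-k}2^j\nu(G)+3^k4^{-j}(K+j)\big]. \tag{8}$$
Let $A$ be one of these leaves, with comparator values $(m,p)$. We work at points where $\chi_j(q_t)>0$.

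If $p\ge4\gamma_j$, then $p\ge2q_t$. So $q_t\Delta_t\le v_t-u_t=\bar\psi_{\rm up}$, and we label $A$ *up*.

If $p<4\gamma_j$, then $q_t>p/8$. Extend formula (1) to all $(m,p)$. Substituting $m-g=r-(Y-m)$ gives the identity
$$\psi_{(m,p)}-\Big[r^2+\lambda q(q-p)-\frac qp(Y-m)^2\Big]=\Big(\sqrt{p/q}\;r-\sqrt{q/p}\,(Y-m)\Big)^2 .$$
Averaging over $Y$ shows that $q_t\Delta_t\le\bar\psi_{(m,p)}$.

When $m$ is a number, $\langle\bar\psi_{(m,p)}\rangle_{j,A}$ is an affine function of $(m,p)\in[0,1]\times[0,4\gamma_j]$. It is therefore maximal at a corner, and we use that corner as the label of $A$. When $m=\hat f_t$, we do the same in the variable $p$ alone.

These labels depend only on the environment and on the history before the epoch. Labelling the other leaves of $T'$ *off*, we obtain a fixed bettor $b$ with parameters $(j,k)$ such that $R_j(G)\le\langle\bar\psi_b\rangle_{j,G}$. Lemma 1 and (7) now give (8).

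**Step 3. The local price.** For $i\ge0$, let $T_i$ be the subtree of $T$ that keeps only the cuts of nodes with measure greater than $8^{-i}$. Its number of leaves is
$$K_i=1+\#\{A\text{ internal in }T:\ w_A>8^{-i}\}.$$

Let $F_i$ be the union of the leaves of $T$ with measure at most $8^{-i}$. It is also the union of the leaves of $T_i$ with measure at most $8^{-i}$. Hence $\nu(F_i)\le K_i8^{-i}$.

For $i\ge1$, let $G_i=F_{i-1}\setminus F_i$. It consists of leaves of $T$ that are also leaves of $T_i$, and $\nu(G_i)\le8K_i8^{-i}$.

At level $j$, partition $\mathcal X$ into $F_j,G_1,\dots,G_j$. Apply (7) to $F_j$ with the tree $T_j$. Apply (8) to $G_i$ with the tree $T_i$ and $k=j-i$. Summing over levels,
$$\sum_jR_j(\mathcal X)\le CU\sum_{j\ge0}4^{-j}(K_j+j)+CU\sum_{i\ge1}\sum_{k\ge0}4^{-i}\Big[\big(\tfrac23\big)^kK_i+\big(\tfrac34\big)^k(K_i+i+k)\Big].$$
The right side is at most $CU\sum_i4^{-i}K_i$. Exchanging the order of summation gives
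$$\sum_{i\ge0}4^{-i}K_i\le\frac43\Big(1+\sum_{A\text{ internal}}w_A^{2/3}\Big).$$

**Step 4. The global price.** Let $i\ge1$ be the smallest integer with $8^i\ge K_T$. For $j<i$, apply (7) to $G=\mathcal X$ with the one-leaf tree. These levels contribute at most $CU2^i$. For $j=i+k$, apply (8) to $G=\mathcal X$ with the tree $T$. These levels contribute at most
$$CU\sum_{k\ge0}\Big[2^i\big(\tfrac23\big)^k+4^{-i}\big(\tfrac34\big)^k(K_T+i+k)\Big]\le CU2^i .$$
Since $2^i\le2K_T^{1/3}$, the smaller of the bounds from Steps 3 and 4 proves the proposition. ∎

### A.4 End of the proof

Expectations are now unconditional. Put $\Lambda=\mathbb E\sum_{t\le n}\lambda_t$, which is at most $2n$.

The thresholds $H$ start at $\ell$ and are multiplied by $8$ at each new epoch. The threshold in force at time $n$ is at most $\ell+8\sum_{t\le n}\lambda_t$. Sum Proposition 2 over the epochs that start by time $n$, and apply Jensen's inequality. This gives
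$$\mathbb E\sum_{t\le n}\int\Delta_t\,d\nu\le C\Gamma_T(\ell+\Lambda)^{2/3}.$$
Using (4), and absorbing $\sum_t2/t^2$ into the constant, we obtain
$$\mathcal V+\Big(1-\int p\,d\nu\Big)\Lambda\le\mathbb E\sum_{t\le n}\int\frac{v_t^*}p\,\mathbf 1\{q_t\ge p/8\}\,d\nu+C\Gamma_T(\ell+\Lambda)^{2/3}. \tag{9}$$

**Part (a).** On each leaf $A$, take $m=\mu_A$ and $p=\beta(\sigma_A+\varepsilon)/(\Sigma_T+\varepsilon)$, with $\beta,\varepsilon>0$. Then $\int p\,d\nu=\beta$ and $\int v_t^*/p\,d\nu\le\Sigma_T(\Sigma_T+\varepsilon)/\beta$. Letting $\varepsilon\to0$ in (9),
$$\mathcal V+(1-\beta)\Lambda\le\frac{n\Sigma_T^2}\beta+C\Gamma_T(\ell+\Lambda)^{2/3}.$$
By Young's inequality, the last term is at most $(\ell+\Lambda)/4+C\Gamma_T^3$. Also $\ell\le\Gamma_T^3$. The choice $\beta=1/2$ therefore gives $\ell+\Lambda\le C(n\Sigma_T^2+\Gamma_T^3)$. The choice $\beta=1$ then gives
$$\mathcal V\le n\Sigma_T^2+C\Gamma_T(n\Sigma_T^2)^{2/3}+C\Gamma_T^3 .$$
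Together with (5), this is (2).

**Part (b).** Take the one-leaf tree, with $p=1/2$ and $m=\hat f_t$. The integrand on the right of (9) is at most $32q_tv_t^*$. Moreover,
$$\mathbb E\sum_{t\le n}\int q_tv_t^*\,d\nu=\mathbb E\sum_t\big(Y_t-\hat f_t(x_t)\big)^2,$$
where the last sum is over rounds with a query. The last term of (9) is at most $\Lambda/2+C\ell$. We conclude by (5). ∎

## Appendix B. Lower bounds

We bound Bayes risks. By conditioning on its internal randomness, we may assume that the algorithm is deterministic. In all our constructions it then has finitely many possible transcripts $\omega$.

### B.1 Two lemmas

**Lemma 2.** Let $\xi$ be a Bernoulli variable of parameter $\beta$, and let $P_i$ be the law of $\omega$ given $\xi=i$. Suppose that $P_1(\omega)\ge(1-L(\omega))P_0(\omega)$ for all $\omega$, where $L\ge0$. Then
$$\mathbb E\,\mathrm{Var}(\xi\mid\omega)\ge\beta(1-\beta-\mathbb EL).$$

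*Proof.* We have
$$\mathbb E\,\mathrm{Var}(\xi\mid\omega)=\beta(1-\beta)\sum_\omega\frac{P_0P_1}{\beta P_1+(1-\beta)P_0}\ge\beta(1-\beta)\sum_\omega\min(P_0,P_1).$$
The last sum is at least $1-\mathbb E_0L$, and $(1-\beta)\mathbb E_0L\le\mathbb EL$. ∎

Let $\phi_0,\dots,\phi_J:\mathcal X\to[0,1]$ be positive on disjoint sets, with integrals $a_k>0$. In the environment $\theta\in[0,1]^{J+1}$, a query at a point where $\phi_k>0$ returns $\phi_k(x)$ times a fresh Bernoulli variable of parameter $\theta_k$. Other queries return $0$. Thus
$$\mu=\sum_ka_k\theta_k,\qquad S:=\int s\,d\nu=\sum_ka_k\sqrt{\theta_k(1-\theta_k)} .$$

**Lemma 3.** For $k\ge1$ put $p_k=(2a_0/(na_k))^{2/3}$, and let $N=\sum_{k\ge1}1/p_k$. Suppose that all $p_k\le1$ and that $336\sqrt n\le N\le n/8$. Then for every algorithm there is a $\theta$, with $\theta_k\in\{0,p_k\}$ for $k\ge1$, such that $S\le a_0$ and
$$\mathrm{MSE}_n-\frac{S^2}n\ge\frac{a_0^2N}{16n^2}.$$

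*Proof.* **Step 1. The prior.** Put $\tau=a_0/(2n)$ and $\delta^2=1/(8\sqrt n)$, so that $a_k^2p_k^3=16\tau^2$. Draw the coordinates of $\theta$ independently. For $k\ge1$, let $\theta_k=p_k$ with probability $1/16$, and $\theta_k=0$ otherwise. Let $\theta_0-1/2$ have density $\delta^{-1}\cos^2(\pi y/(2\delta))$ on $[-\delta,\delta]$. This density has Fisher information $\pi^2/\delta^2\le10/\delta^2$.

The likelihood factorizes over $k$, so the posterior is a product. The Bayes risk is therefore at least $\sum_ke_k$, where $e_k=a_k^2\,\mathbb E\,\mathrm{Var}(\theta_k\mid\omega)$. Let $n_k$ be the number of queries in $\{\phi_k>0\}$.

**Step 2. The rare events.** Fix $k\ge1$ and let $\xi=\theta_k/p_k$. A transcript with no success in region $k$ has $P_1=(1-p_k)^{n_k}P_0$. Every other transcript has $P_0=0$. Lemma 2 with $L=p_kn_k$ gives
$$e_k+\tau^2\,\mathbb En_k\ge\frac{15}{16}\,\frac{\tau^2}{p_k}.$$

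**Step 3. The noisy region.** Let $\varsigma^2=1/4-\delta^2$. The score for $\theta_0$ is a sum of martingale increments, one for each query in region $0$. Its average Fisher information is thus at most $\mathbb En_0/\varsigma^2$.

The van Trees inequality (Gill and Levit, 1995) bounds the Bayes quadratic risk from below by the inverse of the sum of the average Fisher information and the prior information. So $e_0\ge a_0^2/\mathcal I$, where $\mathcal I=\mathbb En_0/\varsigma^2+10/\delta^2$. Now use $a_0^2/\mathcal I+\tau^2\varsigma^2\mathcal I\ge2a_0\tau\varsigma$ and $2\varsigma\ge1-4\delta^2$. We get
$$e_0+\tau^2\,\mathbb En_0\ge2n\tau^2-\tau^2\Big(8n\delta^2+\frac{5}{2\delta^2}\Big)=2n\tau^2-21\tau^2\sqrt n .$$
Since $\sum_kn_k\le n$, the Bayes risk is at least
$$n\tau^2+\tau^2\Big(\frac{15}{16}N-21\sqrt n\Big).$$

**Step 4. The oracle.** We have $S\le n\tau+X$, where $X=\sum_{k\ge1}a_k\sqrt{\theta_k}$. Since $a_k\sqrt{p_k}=4\tau/p_k$,
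$$X\le4\tau N,\qquad \mathbb EX=\tau N/4,\qquad \mathbb EX^2\le\tau^2N^2.$$
In particular, $S\le a_0$ always holds, and
$$\frac{\mathbb ES^2}n\le n\tau^2+\frac{\tau^2N}2+\frac{\tau^2N}8 .$$
The prior average of $\mathrm{MSE}_n-S^2/n$ is therefore at least $\tau^2(\frac5{16}N-21\sqrt n)\ge\tau^2N/4$. ∎

### B.2 Proof of Theorem 2

**Part (a).** The upper bound follows from Theorem 1, Proposition 1 and $W_{\mathcal N}^3\le n\sigma^2$.

For the lower bound, divide the strata into two groups of measure at least $1/4$ each. This is possible because $\max_Aw_A\le1/2$. One group carries at least half of $W_{\mathcal N}$. Let $\phi_1,\dots,\phi_J$ be the indicators of its strata. Let $\phi_0$ be constant on the other group and zero elsewhere, with $a_0=\sigma$. Then
$$\tfrac12W_{\mathcal N}\Big(\frac n{2\sigma}\Big)^{2/3}\le N\le W_{\mathcal N}\Big(\frac n{2\sigma}\Big)^{2/3}.$$
The hypotheses give $p_k\le1$ and $N\le n/8$. They also give $N\ge\frac12(2n)^{2/3}\ge336\sqrt n$ for $n\ge n_0$. The law of $Y$ is constant on each stratum, so $\Sigma_{\mathcal N}=S\le\sigma$. Lemma 3 concludes.

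**Part (b).** Cut $[0,1]$ at $1/2$, and let $\phi_0$ be the indicator of the right half. Cut the left half into $K$ equal blocks by a fixed sequence of cuts. Regard each block as $\lfloor\log_2D\rfloor$ equal intervals, and allow it to be cut into any two complementary nonempty unions of these intervals. Each cell then has at most $D$ cuts.

Let $\phi_1,\dots,\phi_J$ be the indicators of the $J=K\lfloor\log_2D\rfloor$ intervals. Then $N=J^{1/3}(n/2)^{2/3}$, and Lemma 3 applies when $n\ge\max(n_0,128J)$. All the $p_k$ are equal, so at most one cut per block separates the two possible values of $\theta_k$. Some tree with at most $2K+1$ leaves therefore has $\Sigma_T=S$. ∎

## Appendix C. Proofs for Section 5

### C.1 Proof of Theorem 3

**Upper bound.** Let $h$ be the smallest power of $1/2$ that is at least $(\ell/n)^{1/(d+3\alpha)}$. Let $T$ be the grid of side $h$ in the coordinates $I$.

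We bound $\Sigma_T$ as in Carpentier and Munos (2012a). On a cell $A$, the quantity $\sigma_A^2$ is the squared average of $s_I$ plus the variances of $f_I$ and $s_I$ on $A$. Each of these two variances is at most $dM^2h^{2\alpha}$. Hence
$$\Sigma_T\le\int s_I+\sqrt{2d}\,Mh^\alpha.$$
Also $\Gamma_T^3/n\le\ell h^{-d}/n\le h^{3\alpha}$. Substitute these bounds in (2), using $\Sigma_T\le\sqrt2$ and $h\le 1$.

**Lower bound.** Let $\varphi(x)=\min_i\min(x_i,1-x_i)$ on $[0,1]^d$, extended by zero. Let $l=\lfloor n^{1/(d+3\alpha)}\rfloor$, and fix $0<\zeta\le1$. Take $\phi_0$ to be $\zeta\varphi$, with its argument rescaled to the cube $[1/2,1]^d$. Define $\phi_1,\dots,\phi_{l^d}$ in the same way on the cubes of side $1/(2l)$ that tile $[0,1/2]^d$. Then $a_k=a_0l^{-d}$ for $k\ge1$, and
$$p_k=(2l^d/n)^{2/3}\le2l^{-2\alpha},\qquad N=l^{d/3}(n/2)^{2/3}\asymp n^{\frac{d+2\alpha}{d+3\alpha}} .$$
Lemma 3 applies for large $n$ and gives the stated rate.

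In its environments, $f$ and $s$ are sums of tents on cubes with disjoint interiors. A tent on a cube of side $a$ has height at most $C\zeta a^\alpha$ and vanishes on the boundary of that cube. Both functions are therefore $(C\zeta,\alpha)$-Hölder. It suffices to choose $\zeta\le M/C$. ∎

### C.2 Proof of Corollary 1

For each query after the first, let $\delta_t$ be its distance to the earlier queries. The points with $\delta_t\ge\delta$ are $\delta$-separated. By a volume comparison, the $i$-th largest $\delta_t$ is at most $C_d\,i^{-1/d}$. Hence, for every sequence of queries,
$$\sum_t\big(Y_t-\hat f_t(x_t)\big)^2\le1+C_dM^2\sum_{i\le n}i^{-2\alpha/d}\le C_{d,M,\alpha}\,n^{1-2\alpha/d}.$$
Apply Theorem 1(b). ∎

### C.3 Proof of Theorem 4

In this proof, constants may depend on $(d,\rho,M)$.

**Upper bound.** Let $h$ be the smallest integer with $2^{\rho h}\ge4n$. Let $T$ cut all mixed cells of depth less than $h$. Only the mixed leaves of depth $h$ have positive variance. So
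$$\Sigma_T\le M2^{-(1-\rho)h},\qquad\Gamma_T\le C\Big(1+\sum_{i<h}2^{(\rho-2/3)i}\Big).$$
By (2) and Young's inequality, $\mathrm{MSE}_n\le C(\Sigma_T^2/n+\Gamma_T^3/n^2)$. The first term is $O(n^{1-2/\rho})$. In the three cases, $\Gamma_T^3$ is respectively $O(1)$, $O(\log^3n)$ and $O(n^{3-2/\rho})$.

**Lower bound.** Take disjoint cells $A_k$ of the hierarchy. Divide $A_k$ into $m_k$ descendants, each of measure $y_k$. Independently for each $k$, with probability $1/2$, put one uniformly chosen descendant in $\Omega$. Let $\xi_k$ indicate that this happened, so that $\mu=\sum_ky_k\xi_k$.

The posterior is a product over $k$. Lemma 2 applies to $\xi_k$ with $L=n_k/m_k$, where $n_k$ counts the queries in $A_k$. The Bayes risk is therefore at least
$$\frac14\sum_ky_k^2-\frac n2\max_k\frac{y_k^2}{m_k}. \tag{10}$$
To describe the cells, identify the hierarchy with that of the dyadic intervals of $[0,1)$.

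*Case $\rho<2/3$.* Take only the root, with $m_1$ a power of two in $[4n,8n)$. There is at most one mixed cell at each depth, and (10) is at least $1/(8m_1^2)$.

*Case $\rho>2/3$.* With $h$ as above, take the first $4n$ cells of depth $h$, and $m_k=1$. At depth $i<h$ there are at most $4n2^{i-h}+1\le2^{\rho i}+1$ mixed cells. There are none at larger depths. The bound (10) equals $n4^{-h}/2\asymp n^{1-2/\rho}$.

*Case $\rho=2/3$.* Let $r$ be the smallest integer with $r4^r\ge8n$. For $j=1,\dots,r$, take the $4^j/2$ cells of depth $3j$ inside $[2^{-j-1},2^{-j})$. Give each of them $m_k=4^{r-j}$, so that $y_k=2^{-j}4^{-r}$.

At depth $i$, each chosen cell with $3j\le i$ contains at most one mixed cell. This accounts for at most $4^{i/3}$ mixed cells. All the others meet $[0,2^{-i/3})$, so there are at most $2^{2i/3}+1$ of them. Thus $\mathbf 1_\Omega\in\mathcal B(2/3,3)$.

Finally, $\sum_ky_k^2=r16^{-r}/2$ and $y_k^2/m_k=64^{-r}$. So (10) is at least $r16^{-r}/16$, which has order $n^{-2}\log^3n$. ∎
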